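\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Prim}{Prim}
\DeclareMathOperator{\spec}{sp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\clsp}{\overline{span}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Ff}{{\mathcal F}}
\newcommand{\Hh}{{\mathcal H}}
\newcommand{\Kk}{{\mathcal K}}
\newcommand{\Ll}{{\mathcal L}}
\newcommand{\Mm}{{\mathcal M}}
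\newcommand{\Oo}{{\mathcal O}}
\newcommand{\tx}{{\mathcal T}_X}

\begin{document}

\title[A spectral uniqueness theorem]
{A spectral uniqueness theorem for Toeplitz representations of a Hilbert bimodule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a Hilbert bimodule over a $C^*$-algebra $A$. We show that the
$C^*$-algebra generated by a Toeplitz representation $(\psi,\pi)$ of $X$ is
determined by two ideals of $A$ and the spectra of the operators
$\psi^{\otimes n}(x)$. These invariants separate all the ideals of the Toeplitz
algebra, whether gauge-invariant or not. We also characterise the faithful
representations of the relative Cuntz-Pimsner algebras of $X$, determine
which of these algebras have the Cuntz-Krieger uniqueness property, and decide
when $\mathcal O_X$ is simple. No hypotheses are placed on $A$ or $X$.
\end{abstract}
\maketitle

A Toeplitz representation $(\psi,\pi)$ of a Hilbert bimodule $X$ over a
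$C^*$-algebra $A$ generates a $C^*$-algebra $C^*(\psi,\pi)$, which is the image
of Pimsner's Toeplitz algebra $\tx$ under a homomorphism $\psi\times\pi$
\cite{pim,fr}. Crossed products by $\ZZ$, graph algebras, the relative
Cuntz-Pimsner algebras $\Oo(J,X)$ of \cite{ms}, and all their quotients arise in
this way. The uniqueness problem is to decide, by inspecting the generators,
when two representations generate the same algebra.

Fowler and Raeburn studied the case in which one of the two is the universal
representation. Their main theorem \cite[Theorem~3.1]{fr} says that if
$X=\bigoplus_\lambda X^\lambda$, and $A$ acts faithfully on
$(\psi(\bigoplus_{\lambda\in F}X^\lambda)\Hh)^\perp$ for each finite set $F$, then
$\psi\times\pi$ is faithful. Carlsen, Kwa\'sniewski and Ortega later found the
exact condition: $\psi\times\pi$ is faithful if and only if the ideal
\[
J(\psi,\pi):=\big\{a\in A:\pi(a)\in\clsp\{\psi(x)\psi(y)^*:x,y\in X\}\big\}
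\]
is zero \cite[\S9]{cko}.

Less is known about the proper quotients of $\tx$. Katsura proved that $\ker\pi$
and $J(\psi,\pi)$ determine $C^*(\psi,\pi)$ among the quotients which carry a gauge
action \cite{kat}. Sufficient conditions for dispensing with the gauge action
are given in \cite{cko,et}. Necessary and sufficient conditions are known for
$\Oo(J,X)$ when the ideal $\ip X{J\cdot X}_A$ is liminal \cite{cko}, and for
crossed products by automorphisms and by bimodules with two inner products
\cite{op,km,gu}. The ideals which are not gauge-invariant have been described for
graphs \cite{hs}, and for dynamical systems and groupoids which generalise them
\cite{kat2,cn}; in those settings the coefficient algebra is commutative. Here we
solve the uniqueness problem for every pair of Toeplitz representations of every
Hilbert bimodule.

Our first theorem locates the obstruction. We call an ideal $I$ of $A$ invertible
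if $I\cdot X$ is an $I$--$I$ imprimitivity bimodule; for a finite graph, such
ideals come from cycles without exits. Theorem~\ref{thm:invertible} says that
an ideal which is invisible in the core is always visible in the hereditary
subalgebra generated by an invertible ideal. This already contains the theorems
of \cite{fr,cko} on faithful representations of $\tx$.

Our main theorem says that two Toeplitz representations generate canonically
isomorphic $C^*$-algebras if and only if they have the same ideals $\ker\pi$ and
$J(\psi,\pi)$, and give the same spectrum to each operator $\psi^{\otimes n}(x)$
(Theorem~\ref{thm:main}). More generally, one algebra is a canonical quotient of
the other exactly when the corresponding inclusions hold. It follows that a gauge
action exists if and only if all these spectra are invariant under rotation, and
we obtain a criterion for faithfulness on $\Oo(J,X)$ like the one Szyma\'nski
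\cite{szy} found for graphs (Corollary~\ref{cor:faithful}).

In Section~\ref{sec:unique} we determine when the spectral condition in that
criterion can be omitted (Theorem~\ref{thm:unique}), thereby removing the
liminality hypothesis from \cite{cko}. The answer given there, that $X$ should be
$J$-acyclic, remains correct for algebras of type I. It fails for some unital AF
algebras, and in general has to be replaced by an approximate version. In the
last section we characterise the simplicity of $\Oo_X$, extending theorems of
Schweizer \cite{sch} and of Mukohara and Suzuki \cite{mus} to all bimodules.

Two older ideas underlie the proofs. Intersecting an ideal with its translates
under a circle action comes from the work of Olesen and Pedersen on the Connes
spectrum \cite{op}. Controlling ideals by means of states with unique extensions
is familiar from, for example, \cite{as,nr}.

\section{Toeplitz representations and invertible ideals}

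We follow the terminology of \cite{fr}. Thus a Hilbert bimodule $X$ over $A$ is
what is now often called a $C^*$-correspondence: a right Hilbert $A$-module with a
homomorphism $\phi:A\to\Ll(X)$, written $a\cdot x=\phi(a)x$. A Toeplitz
representation is a linear map $\psi$ and a homomorphism $\pi$, from $X$ and $A$
into one $C^*$-algebra, satisfying
\[
\psi(x\cdot a)=\psi(x)\pi(a),\quad \psi(x)^*\psi(y)=\pi(\ip xy_A),\quad
\psi(a\cdot x)=\pi(a)\psi(x).
\]
It induces Toeplitz representations $(\psi^{\otimes n},\pi)$ of the tensor powers
$X^{\otimes n}$, and a homomorphism $\rho^{\psi,\pi}$ of $\Kk(X)$ which takes
$\Theta_{x,y}$ to $\psi(x)\psi(y)^*$. We write $(i_X,i_A)$ for the universal
representation in $\tx$ and $\gamma$ for the gauge action; see \cite[\S1]{fr}.

Ideals are closed and two-sided. \emph{A product or inner product of sets always
denotes the closed linear span.} We write $\spec(b)$ for the spectrum of $b$ with
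$0$ adjoined, so that it does not depend on the ambient $C^*$-algebra.

For a strongly continuous action $\gamma$ of $\TT$ on a $C^*$-algebra $B$, let
\[
B_n:=\{b:\gamma_z(b)=z^nb\text{ for all }z\}\ \mbox{ and }\
\Phi_n(b):=\int_\TT z^{-n}\gamma_z(b)\,dz\in B_n.
\]
We call $B_0$ the \emph{core}. Since orbits are compact, $\Phi_0$ takes an
approximate identity for an invariant ideal $M$ to an approximate identity for $M$
which lies in $M\cap B_0$. For any ideal $N$, the largest invariant ideal in $N$ is
$N^\circ:=\bigcap_z\gamma_z(N)$. It is generated by $N\cap B_0$, so $N^\circ=0$ if
and only if $N\cap B_0=0$.

By a \emph{graded quotient} we mean the quotient $B$ of $\tx$ by a gauge-invariant
ideal. In a graded quotient we write $X_n$ for the image of $X^{\otimes n}$, so
that $X_0$ is the image of $A$. If $\xi\ne0$ is the image of $x\in X^{\otimes n}$
and $g(t):=\min(1,\norm\xi t^{-1/2})$, then $x\cdot g(\ip xx_A)$ is a preimage of
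$\xi$ with norm $\norm\xi$; hence $X_n$ is closed. For $m,n\geq0$ we have
\begin{equation}\label{eq:rules}
X_mX_n\subset X_{m+n}\ \mbox{ and }\ X_m^*X_{m+n}\subset X_n,
\end{equation}
and the first inclusion is an equality when $m\geq1$. By \cite[Lemma~2.4]{fr}, the
spaces $X_mX_k^*$ span a dense subspace of $B$, so those with $m-k=n$ span a dense
subspace of $B_n$. Since the sum of a $C^*$-subalgebra and an ideal is closed,
$\Ff_m:=\sum_{k=0}^mX_kX_k^*$ is a $C^*$-algebra, and $\bigcup_m\Ff_m$ is dense in
the core.

The next result is contained in Katsura's classification of gauge-invariant
ideals \cite{kat}. We include a direct proof.

\begin{prop}\label{prop:core}
Suppose $(\psi,\pi)$ and $(\psi',\pi')$ are Toeplitz representations of $X$ with
$\ker\pi\subset\ker\pi'$ and $J(\psi,\pi)\subset J(\psi',\pi')$. Let $N$ and $N'$ be
the kernels of $\psi\times\pi$ and $\psi'\times\pi'$. Then $N^\circ\subset N'$.
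\end{prop}

\begin{proof}
It suffices to prove that $N\cap\Ff_m\subset N'$ for all $m$. For $m=0$ this is the
first hypothesis. Suppose it holds for $m-1$, and let $b\in N\cap\Ff_m$. Write
$b=a+c$ with $a\in X_0$ and $c\in\sum_{k=1}^mX_kX_k^*$, and let $(p_i)$ be an
approximate identity for $K:=X_1X_1^*$. Since
$X_1^*bX_1\subset N\cap\Ff_{m-1}\subset N'$, we have $p_ibp_i\in N'$. Since
$p_icp_i\to c$, we have
\[
(b-p_ibp_i)-(a-p_iap_i)\to0.
\]
Thus $p_iap_i\to a$ modulo $N$. Because $p_iap_i\in K$, this gives $a\in K+N$, and
hence $a\in K+N'$ by the second hypothesis. But then $p_iap_i\to a$ modulo $N'$, so
$p_ibp_i\to b$ modulo $N'$, and $b\in N'$.
\end{proof}

Let $J$ be an ideal of $A$ contained in
$J_X:=\phi^{-1}(\Kk(X))\cap(\ker\phi)^\perp$. The relative Cuntz-Pimsner algebra
$\Oo(J,X)$ is the graded quotient in which $i_A(a)$ is identified with
$\rho^{i_X,i_A}(\phi(a))$ for $a\in J$; thus $\Oo(0,X)=\tx$ and $\Oo(J_X,X)=\Oo_X$.
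We say that $(\psi,\pi)$ is \emph{of type $J$} if $\pi$ is injective and
$J(\psi,\pi)=J$. The canonical representation in $\Oo(J,X)$ is of type $J$
\cite{ms,kat}, and we use it to identify $A$ with $X_0$ and $X^{\otimes n}$ with
$X_n$.

If $\pi$ is injective and $\pi(a)=\rho^{\psi,\pi}(k)$, then $\psi(a\cdot x)=\psi(kx)$
for all $x$, and so $k=\phi(a)$. Hence every $(\psi,\pi)$ with $\pi$ injective is of
type $J$ for some $J\subset J_X$, and $\psi\times\pi$ then factors through
$\Oo(J,X)$. By Proposition~\ref{prop:core}, \emph{the representations of type $J$
correspond to the representations of $\Oo(J,X)$ which are faithful on the core.}

An ideal $I$ of $A$ is \emph{invertible} if $\ip X{I\cdot X}_A=I$ and the left
action is an isomorphism of $I$ onto $\Kk(I\cdot X)$. We also need a concrete form
of this notion. If $B$ is a graded quotient, an ideal $I$ of $X_0$ is
\emph{invertible in $B$} if $Y:=IX_1$ satisfies
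\[
Y^*Y=I=YY^*.
\]
We then put $Y^0:=I$, and $Y^{-k}:=(Y^k)^*$ for $k\geq1$.

\begin{lemma}\label{lem:invertible}
\textup{(1)} Suppose $I$ is invertible in $B$. Then $Y^k=IX_k$ for $k\geq0$, and
$Y^kY^l=Y^{k+l}$ and $IB_kI=Y^k$ for all $k,l\in\ZZ$. Thus the gauge-invariant
hereditary subalgebra $IBI$ has spectral subspaces $Y^k$, and is generated by $I$
and $Y$.

\textup{(2)} An ideal of $A$ is invertible in $\Oo(J,X)$ if and only if it is
invertible and contained in $J$.
\end{lemma}

\begin{proof}
(1) We have $Y=YY^*Y=YI=IY$, which gives the first two formulas. The third follows
because $IX_mX_n^*I=Y^mY^{-n}=Y^{m-n}$.

(2) Here $Y=I\cdot X$ and $Y^*Y=\ip X{I\cdot X}_A$. Since $J=A\cap X_1X_1^*$ and
$YY^*=IX_1X_1^*I$, we have $I\subset J$ if and only if $I\subset YY^*$. Left
multiplication is an isomorphism of $YY^*$ onto $\Kk(Y)$. So when $I\subset YY^*$,
it maps $I$ isomorphically onto $\Kk(Y)$ if and only if $I=YY^*$.
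\end{proof}

\begin{example}\label{ex:graph}
Let $X$ be the bimodule over $c_0(E^0)$ of a directed graph $E$, with the
conventions of \cite[Example~1.2]{fr}. The ideal $c_0(V)$ is invertible when each
$v\in V$ emits exactly one edge $f_v$ and $v\mapsto r(f_v)$ is a bijection of $V$
onto $V$, and only then. Thus $V$ is a disjoint union of cycles without exits and
two-sided infinite paths without exits.
\end{example}

\section{Ideals which miss the core}

Proposition~\ref{prop:core} leaves us to understand the ideals of a graded
quotient which have zero intersection with the core. Our first theorem ties them
to invertible ideals.

\begin{theorem}\label{thm:invertible}
Let $X$ be a Hilbert bimodule, let $B$ be a graded quotient of $\tx$, and let $N$ be
a nonzero ideal of $B$ with $N\cap B_0=0$. Then there is an ideal $I$ of $X_0$ which
is invertible in $B$ and satisfies $INI\ne0$.
\end{theorem}

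We first record what this says about direct sums.

\begin{cor}\label{cor:sums}
Suppose $X=\bigoplus_\lambda X^\lambda$, and $J\subset J_X$ is an ideal each of whose
nonzero elements acts nontrivially on at least two summands. Then every Toeplitz
representation of type $J$ gives a faithful representation of $\Oo(J,X)$.
\end{cor}

\begin{proof}
If not, Theorem~\ref{thm:invertible} and Lemma~\ref{lem:invertible}(2) give a
nonzero invertible ideal $I\subset J$. Choose $\lambda$ and a nonzero
$x\in I\cdot X^\lambda$. Some nonzero $a\in I$ acts on $I\cdot X$ as $\Theta_{x,x}$.
For $\mu\neq\lambda$ this element kills $I\cdot X^\mu$, and hence $X^\mu$, contrary to
hypothesis.
\end{proof}

\begin{remark}
The hypothesis is empty when $J=0$. Since $\ker\pi\subset J(\psi,\pi)$, we recover
the theorem of \cite{cko} that $\psi\times\pi$ is faithful when $J(\psi,\pi)=0$. This
in turn contains the criterion of \cite[Theorem~3.1]{fr}. For if $a\in J(\psi,\pi)$,
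then $\pi(a)$ is a norm limit of operators each of which vanishes on some
$(\psi(\bigoplus_{\lambda\in F}X^\lambda)\Hh)^\perp$, and if $A$ acts faithfully on all
these spaces then $a=0$. For $A=\CC$, the Corollary gives Cuntz's uniqueness
theorem for every $\Oo_n$ with $2\leq n\leq\infty$.
\end{remark}

To prove the Theorem we find an element of positive degree which is close, in
every irreducible representation, to a scalar multiple of a fixed element of the
core. This step works for any circle action. We write $[N]$ for the ideal
generated by $\bigcup_z\gamma_z(N)$.

\begin{prop}\label{prop:central}
Let $\gamma$ be a strongly continuous action of $\TT$ on a $C^*$-algebra $B$, and let
$N$ be a nonzero ideal with $N\cap B_0=0$. There exists $n\geq1$ with the following
property. For each $\epsilon\in(0,1)$ there are $v\in B_n$ and a positive
$c\in[N]\cap B_0$ of norm one such that, for every irreducible representation
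$\sigma$ of $B$ on a Hilbert space $\Hh$,

\textup{(1)} $\norm{\sigma(v)-\lambda_\sigma\sigma(c)}\leq\epsilon$ for some
$\lambda_\sigma\in\TT$, and

\textup{(2)} if $\sigma(c)\ne0$ then $\sigma(B_n)\Hh=\Hh$.
\end{prop}

We need two lemmas on translates of ideals, in which $B$ and $\gamma$ are as in the
Proposition. The first is standard (compare \cite{op}).

\begin{lemma}\label{lem:translates}
Let $N$ and $P$ be ideals of $B$.

\textup{(1)} If $N\not\subset P$, there are an ideal $L\not\subset P$ and an open
neighbourhood $U$ of $1$ such that $\gamma_z(L)\subset N$ for all $z\in U$.

\textup{(2)} If $P$ is primitive, $Z\subset\TT$ is closed and nonempty, and
$\bigcap_{z\in Z}\gamma_z(N)\subset P$, then $\gamma_z(N)\subset P$ for some $z\in Z$.
\end{lemma}

\begin{proof}
(1) Choose a positive $b\in N$ whose image in $B/P$ has norm one. Let $L$ be the
ideal generated by $(b-\frac12)_+$, and let
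$U:=\{z:\norm{\gamma_z(b)-b}<\frac12\}$. For $z\in U$ the image of $\gamma_z(b)$ in
$B/N$ has norm less than $\frac12$, so $\gamma_z((b-\frac12)_+)\in N$.

(2) If not, then (1) gives for each $z\in Z$ an ideal $L_z\not\subset P$ which lies in
$\gamma_w(N)$ for all $w$ near $z$. By compactness, the intersection of finitely many
$L_z$ lies in $\bigcap_{w\in Z}\gamma_w(N)\subset P$. This is impossible because $P$
is prime.
\end{proof}

\begin{lemma}\label{lem:small}
Let $N$ be a nonzero ideal of $B$ with $N\cap B_0=0$. There exists $n\geq1$ such that,
for every $\epsilon>0$, some nonzero ideal $L\subset N$ satisfies
\[
L\cap\gamma_z(L)\neq0\Longrightarrow\abs{z^n-1}<\epsilon.
\]
\end{lemma}

\begin{proof}
Suppose that for each $n$ the assertion fails for some $\epsilon_n>0$. By
Lemma~\ref{lem:translates}(1), there are a nonzero ideal $L_0$ and an open
neighbourhood $U$ of $1$ with $\gamma_u(L_0)\subset N$ for $u\in U$. Let $(n_j)$ be a
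sequence in which every positive integer occurs infinitely often. We can choose
$z_j\in\TT$ inductively so that
\[
\abs{z_j^{n_j}-1}\geq\epsilon_{n_j}\ \mbox{ and }\
L_j:=L_{j-1}\cap\gamma_{z_j}(L_{j-1})\ne0.
\]
Then $L_j=\bigcap_{w\in\Sigma_j}\gamma_w(L_0)$, where $\Sigma_j$ is the set of products
$\prod_{i\in S}z_i$ over subsets $S$ of $\{1,\dots,j\}$.

The closure of $\bigcup_j\Sigma_j$ contains every finite product of cluster points of
$(z_j)$, since the factors can be approximated by terms with distinct indices. So
it contains the closed semigroup $G$ which the cluster points generate. A closed
subsemigroup of $\TT$ is a group, and for each $n$ some cluster point $z$ has
$z^n\neq1$; hence $G=\TT$. By compactness, $\Sigma_jU^{-1}=\TT$ for some $j$. If
$z=wu^{-1}$ with $w\in\Sigma_j$ and $u\in U$, then
\[
L_j\subset\gamma_w(L_0)=\gamma_z(\gamma_u(L_0))\subset\gamma_z(N).
\]
Thus $L_j\subset N^\circ=0$, which is a contradiction.
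\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:central}]
Take $n$ and $L$ from Lemma~\ref{lem:small}. Choose a positive $b_0\in L$ with
$\norm{\Phi_0(b_0)}=1$, and put $c:=\Phi_0(b_0)$ and $v:=\Phi_n(b_0)$. Given $\sigma$,
let $W:=\{z:\sigma(\gamma_z(L))\ne0\}$. If $W$ is empty, then
$\sigma(c)=\sigma(v)=0$. Otherwise fix $w\in W$ and put $\lambda_\sigma:=w^{-n}$.
Since $\ker\sigma$ is prime, every $z\in W$ satisfies
$\gamma_z(L)\cap\gamma_w(L)\neq0$, and hence $\abs{z^{-n}-\lambda_\sigma}<\epsilon$.
For positive $b\in L$ and $h,k\in\Hh$, the Cauchy-Schwarz inequality now gives
\begin{align*}
\big|\big(\sigma(\Phi_n(b)-\lambda_\sigma\Phi_0(b))h\mid k\big)\big|
&\leq\epsilon\int_\TT\big|(\sigma(\gamma_z(b))h\mid k)\big|\,dz\\
&\leq\epsilon\,(\sigma(\Phi_0(b))h\mid h)^{1/2}(\sigma(\Phi_0(b))k\mid k)^{1/2}.
\end{align*}
Taking $b=b_0$ gives (1). If $h\perp\sigma(B_n)\Hh$, then taking $k=h$ shows that
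$(\sigma(\Phi_0(b))h\mid h)=0$, and so $\sigma(\gamma_w(b))h=0$, for every positive
$b\in L$. Since $\sigma\circ\gamma_w$ is irreducible and nonzero on $L$, this forces
$h=0$, and we have (2).
\end{proof}

Next we move $c$ from the core into the coefficient algebra.

\begin{lemma}\label{lem:descend}
Let $B$ and $N$ be as in Theorem~\ref{thm:invertible}, and represent $B$ faithfully
by a direct sum of irreducible representations. There are $n\geq1$, $\xi\in X_n$, a
positive $a\in X_0$ of norm one, and a unitary operator $u$ commuting with $B$, such
that
\[
\norm{\xi-ua}\leq\tfrac1{10}\ \mbox{ and }\ \dist(a,[N])<\tfrac12.
\]
\end{lemma}

\begin{proof}
Apply Proposition~\ref{prop:central} with $\epsilon=\frac1{60}$, and let
$u:=\bigoplus\lambda_\sigma$, so that $\norm{v-uc}\leq\epsilon$. For a sufficiently
large multiple $m$ of $n$, there are a positive $c'\in\Ff_m$ and
$v'\in\sum_{k=0}^mX_{n+k}X_k^*$ with $\norm{c-c'}<\epsilon$ and $\norm{v-v'}<\epsilon$.

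Choose an irreducible representation $\sigma$ on $\Hh$ with $\norm{\sigma(c)}=1$.
Since $B_n\subset X_nB$, part (2) of the Proposition gives $\sigma(X_n)\Hh=\Hh$, and
hence $\sigma(X_m)\Hh=\Hh$. Now $X_m$ is a Hilbert $X_0$-module, left multiplication
is a homomorphism $\mu:\Ff_m\to\Ll(X_m)$, and it follows that $\sigma$ kills
$\ker\mu$. Thus $\norm{\mu(c')}\geq\norm{\sigma(c')}>\frac12$, and there exists
$x\in X_m$ with $\norm x^2\leq2$ and $\norm{x^*c'x}=1$. By \eqref{eq:rules},
$a:=x^*c'x$ belongs to $X_0$ and $\xi:=x^*v'x$ belongs to $X_n$. Finally,
$\norm{\xi-ua}\leq2\norm{v'-uc'}\leq6\epsilon$ and $\norm{a-x^*cx}\leq2\epsilon$.
\end{proof}

The last step uses Riesz's lemma: if $V\subset V'$ are closed subspaces and
$\dist(b,V)\leq\frac12\norm b$ for all $b\in V'$, then $V=V'$. Mukohara and Suzuki
make a similar use of it, for corners by projections, in \cite[\S3]{mus}.

\begin{proof}[Proof of Theorem~\ref{thm:invertible}]
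Take $n$, $\xi$, $a$ and $u$ from Lemma~\ref{lem:descend}. Then $s:=(a-\frac12)_+$ is
a nonzero element of $[N]$. By \eqref{eq:rules},
\[
I:=\clsp\{x^*s^2y:k\geq0,\ x,y\in X_k\}
\]
is a nonzero ideal of $X_0$ with $I\subset[N]$ and $X_1^*IX_1\subset I$. If $INI$ were
zero, we would have $NI=0$, hence $\gamma_z(N)I=0$ for all $z$, and hence $[N]I=0$,
which is absurd. So it remains to show that $I$ is invertible in $B$. Put $Y:=IX_1$.
Since $Y^*Y\subset I$, we have $Y=YI$, and so $Y^k=IX_k$ for $k\geq1$.

We begin by spreading the estimate on $\xi$ over an approximate identity for $I$.
Let $g(t):=\min(4t,t^{-1})$, so that $\norm{g(a)}\leq2$ and $ag(a)s=s$. For
$\delta>0$ and a finite subset $G$ of $\bigcup_kX_k$, put
$p:=\sum_{x\in G}x^*s^2x\in I$ and $r_x:=sx(p+\delta)^{-1/2}$, and define
\[
e:=\sum_{x\in G}r_x^*r_x=p(p+\delta)^{-1},\qquad
\eta:=\sum_{x\in G}r_x^*\xi g(a)r_x.
\]
For $y\in G$ we have $\norm{sy(1-e)}^2\leq\norm{(1-e)p(1-e)}\leq\delta$. So the
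elements $e$ form an approximate identity for $I$ as $G$ increases and $\delta\to0$.
If $x\in X_k$ then $r_x\in X_k$, so each summand of $\eta$ lies in $X_n$; because
$r_x^*r_x\in I$, it lies in $IX_n=Y^n$. Moreover
\[
\norm{\eta-ue}=\Big\|\sum_{x\in G}r_x^*(\xi-ua)g(a)r_x\Big\|
\leq\norm{(\xi-ua)g(a)}\,\norm e\leq\tfrac15.
\]
Since $u$ is a unitary commuting with $B$ and $\frac25+\frac1{25}<\frac12$, every
$b\in IBI$ satisfies
\begin{equation}\label{eq:half}
\limsup\norm{\eta^*b\eta-b}\leq\tfrac12\norm b\ \mbox{ and }\
\limsup\norm{\eta b\eta^*-b}\leq\tfrac12\norm b.
\end{equation}

We use \eqref{eq:half} three times. First, for $b\in I$ we have
$\eta^*b\eta\in X_n^*IX_n\subset X_1^*IX_1=Y^*Y$, so Riesz's lemma gives $Y^*Y=I$.

Second, $D:=Y^n(Y^n)^*$ is an ideal in the $C^*$-algebra $I+D$, and
$\eta b\eta^*\in D$ for $b\in I$. So the homomorphism $I\to(I+D)/D$ has norm at most
$\frac12$, and must be zero; that is, $I\subset D$. An approximate identity $(p_i)$
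for $YY^*$ satisfies $p_ib\to b$ for $b\in D$, and $p_ib\in YY^*$ for $b\in I$. Hence
$I\subset YY^*$.

Third, for $b\in YY^*\subset IBI$ we have
$\eta^*b\eta\in(Y^n)^*YY^*Y^n\subset I$, because $Y^*Y=I$. Riesz's lemma now gives
$I=YY^*$.
\end{proof}

\section{Comparison of Toeplitz representations}

We can now compare any two Toeplitz representations.

\begin{theorem}\label{thm:main}
Let $X$ be a Hilbert bimodule over a $C^*$-algebra $A$, and let $(\psi,\pi)$ and
$(\psi',\pi')$ be Toeplitz representations of $X$. There is a homomorphism
$\theta:C^*(\psi,\pi)\to C^*(\psi',\pi')$ such that $\theta\circ\psi=\psi'$ and
$\theta\circ\pi=\pi'$ if and only if

\textup{(a)} $\ker\pi\subset\ker\pi'$,

\textup{(b)} $J(\psi,\pi)\subset J(\psi',\pi')$, and

\textup{(c)} $\spec(\psi'^{\otimes n}(x))\subset\spec(\psi^{\otimes n}(x))$ for all
$n\geq1$ and $x\in X^{\otimes n}$.

\noindent In particular, $\psi\times\pi$ and $\psi'\times\pi'$ have the same kernel if
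and only if equality holds in \textup{(a)}, \textup{(b)} and \textup{(c)}.
\end{theorem}

Here are two consequences. Call a subset of $\CC$ \emph{circular} if it is invariant
under multiplication by $\TT$.

\begin{cor}\label{cor:faithful}
Let $(\psi,\pi)$ be a Toeplitz representation of $X$.

\textup{(1)} The kernel of $\psi\times\pi$ is gauge-invariant if and only if
$\spec(\psi^{\otimes n}(x))$ is circular for all $n\geq1$ and $x\in X^{\otimes n}$.

\textup{(2)} Let $J\subset J_X$. Then $(\psi,\pi)$ gives a faithful representation of
$\Oo(J,X)$ if and only if it is of type $J$ and $\spec(\psi^{\otimes n}(x))$ is circular
whenever $n\geq1$, $I\subset J$ is invertible and $x\in I\cdot X^{\otimes n}$.
\end{cor}

\begin{proof}
For (1), apply the Theorem to $(\psi,\pi)$ and $(z\psi,\pi)$ for each $z\in\TT$. The
conditions in (2) are necessary because $B:=\Oo(J,X)$ has a gauge action. Suppose
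they hold, and that the kernel $N$ in $B$ is nonzero. Since $N\cap B_0=0$,
Theorem~\ref{thm:invertible} gives an invertible $I\subset J$ with $N\cap IBI\neq0$. By
Lemma~\ref{lem:invertible}, $IBI$ is a graded quotient of the Toeplitz algebra of the
bimodule $I\cdot X$ over $I$. Part (1) for this bimodule shows that $N\cap IBI$ is
gauge-invariant, which contradicts $N^\circ=0$.
\end{proof}

When $x$ is the point mass of a cycle without exits in a graph, the condition in (2)
says that the spectrum of the corresponding partial isometry contains $\TT$. This is
the condition in \cite{szy}.

The proof of the Theorem rests on the following description of the primitive ideals
which are not gauge-invariant.

\begin{prop}\label{prop:state}
Let $\sigma$ be an irreducible representation of $\tx$ whose kernel is not
gauge-invariant. Then there are $d\geq1$, an element $x\in X_d\subset\tx$ of norm one,
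and a unit vector $h$ with $\sigma(x)h=h$, such that the state
$f:=(\sigma(\cdot)h\mid h)$ has the following properties:

\textup{(1)} $f|_A$ is a pure state of $A$;

\textup{(2)} $f$ is the only state $g$ of $\tx$ with $g|_A=f|_A$ and $g(x)=1$.
\end{prop}

To find $h$, we decompose the restriction of $\sigma$ to an invertible ideal. We
shall use the fact that if $\tau$ is a representation of $B$ and $\Mm$ is a subspace
invariant under $\tau(I)$, then $y\otimes h\mapsto\tau(y)h$ is an equivalence between
the representations of $I$ on $Y^m\otimes_I\Mm$ and on $\tau(Y^m)\Mm$ (compare
\cite[Proposition~1.6]{fr}).

\begin{lemma}\label{lem:orbit}
Let $B$ be a graded quotient, and let $\sigma$ be an irreducible representation of $B$
on $\Hh$ which is faithful on $B_0$ but not on $B$. Suppose $I\neq0$ is invertible in
$B$. Then there are $d\geq1$ and a subspace $\Hh_0$ on which $I$ acts irreducibly such
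that $\sigma(Y^d)\Hh_0=\Hh_0$, and such that for $0<m<d$ the representation of $I$ on
$Y^m\otimes_I\Hh_0$ is irreducible and inequivalent to that on $\Hh_0$.
\end{lemma}

\begin{proof}
We first show that $1$ is in the weak closure of $\sigma(B_k)$ for some $k\geq1$. By
Lemma~\ref{lem:translates}(1), there is a nonzero ideal $L$ for which the open set
$W:=\{z:\sigma(\gamma_z(L))\neq0\}$ misses a neighbourhood of $1$. Since
$(\ker\sigma)^\circ=0$, $W$ is not empty. So the real function $1_W$ is not almost
everywhere constant, and $\int_Wz^{-k}\,dz\neq0$ for some $k\geq1$. Let $(b_i)$ be an
increasing approximate identity for $L$. For a unit vector $h$, the continuous
functions $z\mapsto(\sigma(\gamma_z(b_i))h\mid h)$ increase pointwise to $1_W$, because
each $\sigma\circ\gamma_z$ is irreducible. By Dini's theorem they converge uniformly on
compact subsets of $W$, and hence in $L^1(\TT)$. Thus $\sigma(\Phi_k(b_i))$ converges
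weakly to the nonzero scalar $\int_Wz^{-k}\,dz$.

Let $\Hh_I:=\sigma(I)\Hh$, which is nonzero because $I\subset B_0$, and let $R$ be the
commutant of $\sigma(I)$ on $\Hh_I$. Since $\sigma(Y)\Hh_I=\Hh_I$, we can identify
$Y\otimes_I\Hh_I$ with $\Hh_I$. Then $T\mapsto1\otimes T$ is a unital endomorphism
$\beta$ of $R$ such that
\begin{equation}\label{eq:beta}
\beta^m(T)\sigma(y)h=\sigma(y)Th\ \mbox{ for }m\geq1,\ y\in Y^m\mbox{ and }h\in\Hh_I.
\end{equation}
For $a,a'\in I$, the operator $\sigma(aa')$ is in the weak closure of
$\sigma(IB_kI)=\sigma(Y^k)$. So
$\beta^k(T)\sigma(aa')h=\sigma(aa')Th=T\sigma(aa')h$, and $\beta^k$ is the identity. If
$T$ is fixed by $\beta$, then so is $T^*$, and \eqref{eq:beta} shows that $T$ commutes
with $\sigma(IBI)$. The hereditary subalgebra $IBI$ acts irreducibly on $\Hh_I$, so $T$
is a scalar.

It follows that every eigenvector $V$ of $\beta$ is a multiple of a unitary, since
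$V^*V$ and $VV^*$ are fixed. Hence the eigenspaces are one-dimensional, and the
eigenvalues form a group of $k$th roots of unity, which is cyclic. The eigenspaces
span $R$, so $R$ is spanned by finitely many powers of one unitary, and is commutative
and finite-dimensional. The ranges of its minimal projections therefore carry mutually
inequivalent irreducible representations of $I$, and $\beta$ permutes these
projections. Let $q$ be one of them, let $d$ be the length of its orbit, and put
$\Hh_0:=q\Hh_I$. By \eqref{eq:beta}, $\sigma(Y^m)\Hh_0=\beta^m(q)\Hh_I$, and the result
follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:state}]
Let $M:=(\ker\sigma)^\circ$, and view $\sigma$ as a representation of the graded
quotient $B:=\tx/M$. It is faithful on $B_0$ but not on $B$, so
Theorem~\ref{thm:invertible} gives a nonzero ideal $I$ which is invertible in $B$. Take
$d$ and $\Hh_0$ from Lemma~\ref{lem:orbit}, and let $h$ be a unit vector in $\Hh_0$. The
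space $\Hh_0=\sigma(I)\Hh_0$ is invariant and irreducible for $A$, which gives (1).

The $C^*$-algebra
\[
\begin{pmatrix}I&Y^d\\Y^{-d}&I\end{pmatrix}\subset M_2(B)
\]
acts irreducibly on $\Hh_0\oplus\Hh_0$. By Kadison's transitivity theorem, it contains a
self-adjoint element for which $(h,h)$ and $(h,-h)$ are eigenvectors with eigenvalues
$1$ and $-1$, and by functional calculus we may take this element to be a contraction.
It sends $(0,h)$ to $(h,0)$, so its upper right entry $y\in Y^d$ satisfies
$\sigma(y)h=h$ and $\norm y=1$. Let $x\in X_d\subset\tx$ be a preimage of $y$ with norm
one.

Suppose $g$ is a state of $\tx$ with $g|_A=f|_A$ and $g(x)=1$, and let $\tau$ be its
GNS representation, with cyclic vector $\zeta$. Then
$\tau(x)\zeta=\zeta=\tau(x)^*\zeta$. If $b\in\Ff_m\subset\tx$, then $x^{*m}bx^m\in A$ by
\eqref{eq:rules}, and so
\[
g(b)=g(x^{*m}bx^m)=f(x^{*m}bx^m)=f(b).
\]
Thus $g$ and $f$ agree on the core of $\tx$. In particular $g$ vanishes on an
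approximate identity for $M$, and we can view $g$ and $\tau$ as defined on $B$.

The space $\Mm:=\tau(I)\zeta$ contains $\zeta=\tau(y^*y)\zeta$, and since $g|_I=f|_I$,
the representations of $I$ on $\Mm$ and $\Hh_0$ are equivalent. For $0<m<d$, the spaces
$\tau(Y^m)\Mm\cong Y^m\otimes_I\Hh_0$ and $\Mm$ carry inequivalent irreducible
representations of $I$, and are therefore orthogonal. So $g$ vanishes on $Y^m$. The
same applies to $f$, and hence $g=f$ on $Y^m$ for $0\leq m<d$. Both states are
unchanged when the argument is multiplied on either side by $y$ or $y^*$. So they agree
on $Y^m$ for every $m\in\ZZ$, and hence on $IBI$. Finally, for $b\in B$ we have
$y^*by\in IBI$, and $g(b)=g(y^*by)=f(y^*by)=f(b)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\theta$ exists, then (a) and (b) are clear, and (c) holds because homomorphisms do
not enlarge spectra. Conversely, suppose (a), (b) and (c) hold, and let $N$ and $N'$ be
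the kernels of $\psi\times\pi$ and $\psi'\times\pi'$. We need $N\subset N'$. So we take
an irreducible representation $\sigma$ of $\tx$ whose kernel $P$ contains $N'$, and prove
that $N\subset P$.

By Proposition~\ref{prop:core} we have $N^\circ\subset P$, and
Lemma~\ref{lem:translates}(2) gives $\gamma_z(N)\subset P$ for some $z$. If $P$ is
gauge-invariant, we are done. If not, take $d$, $x$, $h$ and $f$ from
Proposition~\ref{prop:state}, and let
\[
\Lambda:=\{l\in A:0\leq l\leq1,\ f(l)=0\}.
\]
For $l\in\Lambda$, the contraction $x(1-l)\in X_d$ satisfies $\sigma(x(1-l))h=h$. So $1$
belongs to the spectrum of its image in $\tx/N'$, and by (c) to the spectrum of its
image in $\tx/N$. Every point of the spectrum is the value of a state of the
unitisation, so there is a state $g$ of $\tx$ with $g(N)=0$ and $g(x(1-l))=1$. Then
\[
1\leq g\big((1-l)x^*x(1-l)\big)\leq1-g(l),
\]
so $g(l)=0$, and consequently $g(x)=1$. Thus the weak$^*$ compact set
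\[
S_l:=\{g\in\tx^*:g\geq0,\ \norm g\leq1,\ g(N)=0,\ g(x)=1,\ g(l)=0\}
\]
is not empty. If $l$ is the average of $l_1,\dots,l_k\in\Lambda$, then
$S_l\subset\bigcap_iS_{l_i}$. Hence there is a state $g$ which belongs to every $S_l$.

This state vanishes on the left ideal $L:=\{a\in A:f(a^*a)=0\}$. Since $f|_A$ is pure,
its kernel is $L+L^*$ \cite[3.13.6]{ped}, so $g|_A$ is a multiple of $f|_A$. Since
$g(x^*x)=1=f(x^*x)$, we have $g|_A=f|_A$. Proposition~\ref{prop:state}(2) now gives
$g=f$. Thus $f(N)=0$, and because $h$ is cyclic for $\sigma$, we have $N\subset P$.
\end{proof}

\section{The uniqueness property}\label{sec:unique}

Following \cite{cko}, we say that $(X,J)$ has the \emph{uniqueness property} if every
Toeplitz representation of type $J$ gives a faithful representation of $\Oo(J,X)$.

For an invertible ideal $I$, the crossed product $I\rtimes_{I\cdot X}\ZZ$ of \cite{aee}
is universal for the Toeplitz representations of $I\cdot X$ which also satisfy
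$\psi(x)\psi(y)^*=\pi({}_I\ip xy)$. On a Hilbert space $\Hh$, this extra relation is
automatic when $\psi(I\cdot X)\Hh=\Hh$. We call a nonzero invertible ideal $I$
\emph{almost cyclic} if there exists $n\geq1$ such that, for every $\epsilon>0$, there
are $\xi\in I\cdot X^{\otimes n}$ and a positive $e\in I$ of norm one with
\begin{equation}\label{eq:almost}
\norm{\ip\xi{a\cdot\xi}_A-eae}\leq\epsilon\norm a\ \mbox{ for all }a\in I.
\end{equation}
This is a bimodule analogue of the failure of proper outerness for a power of an
automorphism, as studied in \cite{op}.

\begin{theorem}\label{thm:unique}
Let $X$ be a Hilbert bimodule over $A$, and let $J\subset J_X$ be an ideal. The
following are equivalent:

\textup{(a)} $(X,J)$ has the uniqueness property;

\textup{(b)} for every invertible ideal $I\subset J$, each nonzero ideal of
$I\rtimes_{I\cdot X}\ZZ$ has nonzero intersection with $I$;

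\textup{(c)} $J$ contains no almost cyclic ideal.
\end{theorem}

We work in $B:=\Oo(J,X)$. By \cite[Theorem~3.1]{aee}, a $C^*$-algebra with a circle
action which is generated by its spectral subspaces of degrees $0$ and $1$ is the crossed
product of the first by the second. So if $I\subset J$ is invertible,
Lemma~\ref{lem:invertible} identifies $I\rtimes_{I\cdot X}\ZZ$ with $IBI$.

\begin{prop}\label{prop:almost}
An invertible ideal $I\subset J$ is almost cyclic if and only if $C:=IBI$ has a nonzero
ideal $N_0$ with $N_0\cap I=0$.
\end{prop}

\begin{proof}
If $N_0$ exists, apply Proposition~\ref{prop:central} to $C$ and $N_0$. The resulting
elements $c\in I$ and $v\in Y^n$ satisfy
$\norm{v^*av-cac}\leq(2\epsilon+\epsilon^2)\norm a$ for $a\in I$, because this holds in
every irreducible representation. So $I$ is almost cyclic.

Conversely, suppose $I$ is almost cyclic, with $n$ as in the definition. Let
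$t_0:=\max(\frac12,\cos\frac\pi n)$, fix $\epsilon>0$ with $6\epsilon<1-t_0$, and put
$t:=t_0+5\epsilon$. Choose $\xi\in Y^n$ and $e$ satisfying \eqref{eq:almost}. Then
$\norm{\xi^*\xi-e^2}\leq\epsilon$, so $\norm\xi\leq1+\epsilon$. We claim that every
irreducible representation $\rho$ of $I$ is contained in the restriction of a
representation $\sigma$ of $C$ such that
\begin{equation}\label{eq:gap}
\re(z\sigma(\xi))\leq t\ \mbox{ for some }z\in\TT.
\end{equation}
Each $\Hh_k:=Y^k\otimes_I\Hh_\rho$ carries an irreducible representation $\rho_k$ of
$I$, and $Y\otimes_I\Hh_k=\Hh_{k+1}$. There are two cases.

Suppose $\rho_n$ is not equivalent to $\rho_0$. Then $\rho_{k+n}$ and $\rho_k$ are
inequivalent for every $k$. Let $\sigma$ be the representation of $C$ on
$\bigoplus_{k\in\ZZ}\Hh_k$ in which $y\in Y$ acts by $h\mapsto y\otimes h$. Then
$\sigma(\xi)$ is the direct sum of operators $S_k:\Hh_k\to\Hh_{k+n}$. By Kaplansky's
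density theorem, there are contractions $a_i\in I$ with $\rho_{k+n}(a_i)\to1$ and
$\rho_k(a_i)\to0$ strongly. So \eqref{eq:almost} gives $\norm{S_k^*S_k}\leq\epsilon$. Thus
$\norm{\sigma(\xi)}\leq\sqrt\epsilon<\frac12$, and \eqref{eq:gap} holds.

Suppose instead that $\rho_n$ is equivalent to $\rho_0$. We identify $\Hh_n$ with
$\Hh_0$, and define $\sigma$ on $\bigoplus_{k=0}^{n-1}\Hh_k$ by the same formula. Now
$\sigma(\xi)$ is the direct sum of $n$ operators $S_k\in B(\Hh_k)$. By
\eqref{eq:almost} and Kaplansky's theorem,
$\norm{S_k^*TS_k-\rho_k(e)T\rho_k(e)}\leq\epsilon$ for every contraction $T$ on $\Hh_k$.
For unit vectors $h,h'\in\Hh_k$, taking $T=(\cdot\mid h)h'$ gives
\begin{equation}\label{eq:range}
\big|(S_kh\mid h)\overline{(S_kh'\mid h')}-(\rho_k(e)h\mid h)(\rho_k(e)h'\mid h')\big|
\leq\epsilon.
\end{equation}
Hence either the numerical range of $S_k$ lies in the disc of radius $\frac12$, or it
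contains a point $w_k$ with $\abs{w_k}>\frac12$ and lies within $2\epsilon$ of the ray
$[0,\infty)w_k$. There are at most $n$ such rays, so some $z\in\TT$ rotates all of them
to make an angle of at least $\pi/n$ with the positive real axis. Then
$\re(z\sigma(\xi))\leq(1+3\epsilon)t_0+2\epsilon\leq t$, and the claim is proved.

Now choose $\rho$ with a unit vector $h$ such that $\rho(e)h=h$. Then
$\norm{\sigma(\xi)h}^2\geq1-\epsilon>\epsilon$, so we are in the second case, and
\eqref{eq:range} gives $\abs{(S_0h\mid h)}\geq1-\epsilon>t$. So there exists $z_0\in\TT$
for which $b:=(\re(z_0\xi)-t)_+$ is nonzero. Let $N_0$ be the ideal of $C$ generated by
$b$. For each $\rho$, \eqref{eq:gap} shows that some $\sigma\circ\gamma_w$ kills $b$, and
the restriction of $\sigma\circ\gamma_w$ to $I$ contains $\rho$. Thus every irreducible
representation of $I$ vanishes on $N_0\cap I$, and $N_0\cap I=0$.
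\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
Proposition~\ref{prop:almost} gives the equivalence of (b) and (c). If (a) fails, then
$B$ has a nonzero ideal $N$ with $N\cap B_0=0$. Theorem~\ref{thm:invertible} gives an
invertible $I\subset J$ with $N\cap IBI\neq0$, and so (b) fails.

Suppose (b) fails, so that some $IBI$ has a nonzero ideal $N_0$ with $N_0\cap I=0$. Let
$N:=BN_0B$. Since $N_0=IN_0I$, we have $INI\subset N_0$. So $IN^\circ I$ is a
gauge-invariant ideal of $IBI$ which has zero intersection with the core $I$, and
$IN^\circ I=0$. It follows that $N^\circ I=0$, hence that $N^\circ N_0=0$, and hence that
$N^\circ=N^\circ N=0$. Thus $N$ is a nonzero ideal with $N\cap B_0=0$, and (a) fails.
\end{proof}

To compare this with \cite{cko}, call a nonzero ideal $I\subset J_X$ \emph{cyclic} if
$\ip X{I\cdot X}_A\subset I$ and $(I\cdot X)^{\otimes n}\cong I$ as Hilbert bimodules for
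some $n\geq1$. There $X$ is said to be $J$-acyclic if $J$ contains no cyclic ideal, and
this is shown to be equivalent to the uniqueness property when $\ip X{J\cdot X}_A$ is
liminal.

\begin{lemma}\label{lem:cyclic}
Every cyclic ideal is almost cyclic.
\end{lemma}

\begin{proof}
Work in $\Oo_X$ with $Y:=IX_1$. Then $I=(Y^n)^*Y^n\subset Y^*Y\subset I$. Since
$I\subset J_X$ we have $I\subset YY^*$, and since $Y=YI$ it follows that
\[
I\subset YY^*\subset Y^2(Y^2)^*\subset\dots\subset Y^n(Y^n)^*.
\]
The last algebra acts faithfully on $Y^n$ as $\Kk(Y^n)$, and $I$ maps onto $\Kk(Y^n)$
because $Y^n\cong I$. So all these algebras coincide, and $I$ is invertible. If
$\xi\in Y^n$ corresponds to a positive $e\in I$, then $\xi^*a\xi=eae$ for all $a\in I$.
\end{proof}

\begin{cor}\label{cor:typeI}
Let $J\subset J_X$, and put $J':=J\cap\ip X{J\cdot X}_A$.

\textup{(1)} If $J'$ is separable, then $(X,J)$ has the uniqueness property if and only if
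there is no nonzero invertible $I\subset J$ for which the Rieffel homeomorphism of
$\widehat I$ induced by $I\cdot X$ has finite order.

\textup{(2)} If $J'$ is of type I, then $(X,J)$ has the uniqueness property if and only if
$J$ contains no cyclic ideal.
\end{cor}

\begin{proof}
Let $I\subset J$ be invertible, so that $I\subset J'$, and let $\chi$ be the Rieffel
homeomorphism. The $\chi$-invariant open subsets of $\widehat I$ are the spectra of the
invertible ideals contained in $I$. We use Theorem~\ref{thm:unique}(b) and two results
of Kwa\'sniewski and Meyer \cite[\S9]{km}.

For separable $I$, they show that $I\rtimes_Y\ZZ$ has a nonzero ideal missing $I$ if and
only if the fixed-point set of some $\chi^n$, $n\geq1$, has nonempty interior. This
interior is $\chi$-invariant, and (1) follows.

For $I$ of type I, they show that there is such an ideal if and only if some $Y^n$,
$n\geq1$, restricts to the trivial bimodule over a nonzero ideal of $I$. Let $U$ be the
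spectrum of that ideal, so that $\chi^n(U)=U$, and let $V$ be minimal among the nonempty
intersections of translates of $U$. The finitely many translates of $V$ are pairwise
equal or disjoint, and $Y^n$ is trivial over each of them. So their union is the spectrum
of a cyclic ideal. With Lemma~\ref{lem:cyclic}, this gives (2).
\end{proof}

Part (2) does not extend to all $C^*$-algebras, as the following infinite tensor product
shows.

\begin{example}\label{ex:AF}
Let $\Kk:=\Kk(\ell^2)$ and $D:=\Kk+\CC1$. Let $p$ be a projection on $\ell^2$ of infinite
rank and corank, let $q\leq p$ have rank one, and put $w_k:=p+\exp(i2^{-k})(1-p)$. Consider
the automorphism $\alpha:=\bigotimes_k\Ad w_k$ of the unital AF algebra
$A:=\bigotimes_{k\geq1}D$, and the bimodule $X=A$ with $a\cdot x:=\alpha(a)x$. Then $J_X=A$
is invertible. Let $\xi=e=q^{\otimes m}\otimes1$. Since $qw_k=q$, we have
\[
\norm{e\alpha(a)e-eae}\leq2\sum_{k>m}\norm{w_k-1}\,\norm a\leq2^{1-m}\norm a.
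\]
So $A$ is almost cyclic, and $(X,A)$ does not have the uniqueness property.

However, there are no cyclic ideals. For a cyclic ideal $I$ would be $\alpha$-invariant,
and some $\alpha^n|_I$ would be implemented by a unitary multiplier of $I$. For some $m$
we have $I\cap D^{\otimes m}\neq0$, and then $I$ contains
$\Kk^{\otimes m}\otimes\bigotimes_{k>m}D$. Applying the character of $D$ to the factors with
$k>m+1$, we find that $\Ad(w_1^n\otimes\dots\otimes w_{m+1}^n)$ is implemented by a unitary
multiplier of $\Kk^{\otimes m}\otimes D$. This algebra acts irreducibly, so
$w_1^n\otimes\dots\otimes w_{m+1}^n$ is itself a multiplier, and compressing by
$q^{\otimes m}\otimes1$ gives $w_{m+1}^n\in D$. This is false, because $w_{m+1}^n$ has two
distinct eigenvalues of infinite multiplicity.
\end{example}

\section{Concluding remarks}

None of the three invariants in Theorem~\ref{thm:main} is determined by the other two. For
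the graph consisting of one two-sided infinite path, $\Oo_X$ is $\Kk(\ell^2(\ZZ))$ and each
element of $X_n$ with $n\geq1$ is a compact weighted shift, hence quasinilpotent; so the
canonical representation and the zero representation differ only in $\ker\pi$. For
$X={}_\CC\CC^2_\CC$, the canonical representations in $\tx$ and $\Oo_2$ differ only in
$J(\psi,\pi)$. For $X={}_\CC\CC_\CC$, two unitaries can be distinguished only by their spectra.
We have not tried to describe which families of spectra actually occur.

Our last application is to simplicity, where the phenomenon of Example~\ref{ex:AF} cannot
arise. The bimodule $X$ is \emph{minimal} if $0$ and $A$ are the only ideals $H$ such that
\[
\ip X{H\cdot X}_A\subset H\ \mbox{ and }\ \{a\in J_X:\ip X{a\cdot X}_A\subset H\}\subset H.
\]
By \cite[Theorem~8.6]{kat}, this says that $\Oo_X$ has no nontrivial gauge-invariant ideals.
Schweizer's simplicity criterion \cite{sch} concerns full bimodules over unital algebras.
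The criteria of Mukohara and Suzuki \cite{mus} cover full, countably generated bimodules over
$\sigma$-unital algebras with faithful nondegenerate left action, and are phrased in terms of
projections in $A\otimes\Kk$ or $A\otimes\Oo_\infty\otimes\Kk$. The following needs none of
these assumptions.

\begin{cor}\label{cor:simple}
Let $X$ be a Hilbert bimodule over a nonzero $C^*$-algebra. Then $\Oo_X$ is simple if and
only if $X$ is minimal and $J_X$ contains no cyclic ideal.
\end{cor}

\begin{proof}
If $B:=\Oo_X$ is simple, then $X$ is minimal and $(X,J_X)$ has the uniqueness property. So
there are no cyclic ideals, by Theorem~\ref{thm:unique} and Lemma~\ref{lem:cyclic}.

Suppose $X$ is minimal and $B$ is not simple. Then $B$ has a nonzero primitive ideal $P$, and
$Q^\circ=0$ for every primitive ideal $Q$. Theorem~\ref{thm:invertible} gives a nonzero
invertible ideal $I\subset J_X$, and we show that $I$ is cyclic. As for minimal automorphisms
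\cite{op}, the point is to find a central multiplier of nonzero degree.

The set $G:=\{z:\gamma_z(P)\subset P\}$ is a closed subsemigroup of $\TT$, hence a group, and
so it is the stabiliser of $P$. Since $P^\circ\neq P$, it is the group of $n$th roots of unity
for some $n\geq1$. Let $Z\subset\TT$ be closed and nonempty, and let $Q$ be a primitive ideal
containing $\bigcap_{z\in Z}\gamma_z(P)$. Two applications of Lemma~\ref{lem:translates}(2)
give $z\in Z$ and $w\in\TT$ with $\gamma_z(P)\subset Q$ and $\gamma_w(Q)\subset P$. Then
$\gamma_{wz}(P)\subset\gamma_w(Q)\subset P$, so $wz\in G$ and $Q=\gamma_z(P)$. Thus the
continuous map $z\mapsto\gamma_z(P)$ is closed, and taking $Z=\TT$ shows that it maps onto
$\Prim B$. It therefore induces a homeomorphism of $\TT/G$ onto $\Prim B$.

By the Dauns-Hofmann theorem, there is a central unitary $u\in M(B)$ with
$ub-z^{-n}b\in\gamma_z(P)$ for all $b$ and $z$. Comparing the two sides modulo each
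$\gamma_{wz}(P)$ gives $\gamma_w(ub)=w^nu\gamma_w(b)$, so $uB_0=B_n$. By
Lemma~\ref{lem:invertible},
\[
uI=uIB_0I=IB_nI=Y^n.
\]
Since $u$ is a central unitary, $a\mapsto ua$ is an isomorphism of Hilbert bimodules from $I$
onto $Y^n\cong(I\cdot X)^{\otimes n}$.
\end{proof}

\end{document}
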